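\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The exact polar locus of Koba-Nielsen local zeta functions and of hyperplane arrangement integrals with a fixed weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Koba-Nielsen local zeta function is the integral, over a polyhedron, of a smooth weight against complex powers of the functions $|x_i|$, $|1-x_i|$ and $|x_i-x_j|$. Its possible poles form finitely many series of parallel hyperplanes, each attached to a subspace. Veys and Z\'u\~niga-Galindo decided when the first hyperplane of a series is a pole for some weight. We decide, for every hyperplane of every series and for every individual weight, whether it is a pole. A series starts at the order of vanishing of the weight along the subspace. From there on it has no gaps, except that its odd terms disappear when the subspace meets the interior of the domain. We then solve the same problem for an arbitrary real hyperplane arrangement and an arbitrary piecewise smooth weight. As applications we obtain the exact polar loci of the multivariate Selberg-like, Koba-Nielsen and Mehta-Macdonald integrals.
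\end{abstract}

\section{Introduction}

Integrals of products of complex powers of linear functions include the Selberg and Mehta-Macdonald integrals and the genus zero open string amplitudes. When every factor has its own exponent, closed formulas are rare, and the poles have to be found without evaluating the integral. Our starting point is the class of \emph{generalized Koba-Nielsen local zeta functions} of Veys and Z\'u\~niga-Galindo \cite{VZ},
\begin{equation}\label{KN}
Z^{(N)}_\varphi(D;\bs)=\int_D\varphi(x)\prod_{i=1}^N|x_i|^{s_{0i}}|1-x_i|^{s_{i(N+1)}}\prod_{1\le i<j\le N}|x_i-x_j|^{s_{ij}}\,dx .
\end{equation}
Here $D\subset\R^N$ is an $N$-dimensional polyhedron, obtained by prescribing the signs of some (possibly none) of the linear factors. The \emph{weight} $\varphi$ is smooth on the closure $\bar D$ of $D$ in $(\PP^1_\R)^N$, that is, it is the restriction of a smooth function on $(\PP^1_\R)^N$.

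Embedded resolution shows that \eqref{KN} has a meromorphic continuation, with poles among the hyperplanes
\[
\lambda_X(\bs)+t=0,\qquad t\in\N=\{0,1,2,\dots\}.
\]
Here $X$ runs through $2^{N+2}-N-4$ subspaces of $(\PP^1_\R)^N$ and $\lambda_X$ is an explicit affine function \cite{BVZ,VZ}. The main theorem of \cite{VZ} concerns the case $t=0$, with \eqref{KN} regarded as a distribution in $\varphi$. It says that $\lambda_X=0$ is a pole if and only if $\dim(X\cap\bar D)=\dim X$. For general arrangements only the necessity of the corresponding condition is obtained there. For the standard simplex and a fixed weight, Sussman \cite{Sus} shows that a pole requires $t$ to be at least the order of vanishing of $\varphi$ on the corresponding face. He also discusses sharpness for $\varphi>0$, by a positivity argument which applies to the first hyperplane of each series.

In this paper we determine the whole polar locus, for each $D$ and each individual $\varphi$. Let $o_X(\varphi)$ be the order of vanishing of $\varphi$ along $X\cap\bar D$, taken to be $\infty$ when the dimension condition fails. Theorem \ref{main} states that $\lambda_X+t=0$ is a pole if and only if
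\[
t\ge o_X(\varphi),\quad\text{and $t$ is even in case $X$ meets the interior of $\bar D$.}
\]
Theorem \ref{general} gives a necessary and sufficient condition for every real hyperplane arrangement, every union of its chambers as domain, and every weight that is piecewise smooth on projective space. Two things change in that generality. Sign symmetries of an edge can cancel poles, and even a facet of the domain may give no pole at all for $\varphi\equiv1$.

The difficulty is that the residue along $\lambda_X+t=0$ is a sum of regularized integrals which have no definite sign and, in general, no common domain of convergence. Since $\varphi$ is fixed, we cannot isolate one of them by a choice of test function. We regard the residue instead as the Mellin transform of a distribution supported on finitely many linear subspaces. The Taylor coefficients of $\varphi$ enter this distribution with different transversal orders, and this prevents cancellation between them.

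We now indicate related work and the origin of our tools. Continuation by integration by parts along one-parameter subgroups is the method of Nilsson and Passare \cite{NP}, extended in \cite{BFP}. It is pointed out in \cite{NP} that the resulting hyperplanes need not be poles. Our coordinates are the Hepp sectors of Feynman integral theory, and our notion of a negligible functional is a version of the rule that scaleless integrals vanish. The indecomposability conditions that appear for $\varphi\equiv1$ are those describing the facets of a matroid polytope \cite{FS} and the poles of Panzer's Hepp bound \cite{Pan}. For complex zeta functions with varying test function, polar loci and non-vanishing of residues are studied in \cite{BSZ,SZ}. Matuzas \cite{Mat} proves that the shifted candidate poles of proper support do occur for the multiple Dirichlet series of root systems. Throughout, our exponents are independent variables. Further cancellations can occur when they are specialized \cite{Sus,DY}, and we do not study those.

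Section \ref{prelim} sets up the notation and the meromorphic continuation for an arbitrary arrangement. Section \ref{results} contains the theorem on Koba-Nielsen zeta functions and the two propositions behind it. The proof of the first proposition is given at the end of that section. Section \ref{applications} treats Selberg-like integrals and string amplitudes, Section \ref{arrangements} treats general arrangements, and Section \ref{specific} gives further examples.

\section{Preliminaries}\label{prelim}

\subsection{Hyperplane arrangements}

Let $L_1,\dots,L_d$ be real polynomials of degree one on $\R^N$. We assume that their linear parts span the dual space. By Remark \ref{nonessential} this is no restriction. Put $E=\{0,1,\dots,d\}$ and $n=N+1$. Let $V\subset\R^E$ be the $n$-dimensional space spanned by the points
\[
\ell(x)=(1,L_1(x),\dots,L_d(x)),\qquad x\in\R^N .
\]
Then $\PP(V)$ is the projective closure of $\R^N$, with hyperplane at infinity $y_0=0$. Vectors in $\R^E$ are multiplied and divided coordinatewise. For $G\subset E$ we write $G^c$ for its complement, and $y_G$, $Y_G$ for the projections of a vector $y$ and a subspace $Y$ to $\R^G\subset\R^E$. We call $G$ \emph{proper} if $\emptyset\ne G\ne E$, and we put $r(G)=\dim V_G$.

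Let $Y\subset\R^K$ be a subspace. Its \emph{chambers} are the connected components of $Y^\circ=Y\cap(\R^\times)^K$. A subset $G\subset K$ is a \emph{separator} of $Y$ if $Y_G\subset Y$. The separators form a Boolean algebra, whose atoms we call the \emph{blocks} of $Y$. We call $Y$ \emph{indecomposable} if it has only one block. A sign vector $\epsilon\in\{\pm1\}^K$ satisfies $\epsilon Y=Y$ exactly when it is constant on each block. Note also that
\begin{equation}\label{rank}
r(G)+r(G^c)\ge n,\quad\text{with equality exactly when $G$ is a separator of $V$.}
\end{equation}

To a proper subset $F\subset E$ we attach the spaces
\[
W=\{y\in V\mid y_F=0\},\qquad U=V\cap W^\perp,\qquad Y=V_F\oplus W\subset\R^E .
\]
We identify $U\times W$ with $Y$ by $(u,w)\mapsto u_F+w$. The set $F$ is a \emph{flat} if no $y_i$ with $i\notin F$ vanishes identically on $W$. In that case $\PP(W)$ is an edge of the projective arrangement. A flat, or its edge, is \emph{dense} if $V_F\subset\R^F$ is indecomposable.

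For a flat $F$, let $K_1,\dots,K_c$ be the blocks of $W\subset\R^{F^c}$, and put
\[
\Theta_F=\{\tau\in\N^c\mid \tau_j=0\text{ whenever $K_j$ is a separator of $V$}\}.
\]

\begin{lemma}\label{normal}
For $u\in U$ the vector $u_{K_j}$ is orthogonal to $Y$. It vanishes for all $u$ if and only if $K_j$ is a separator of $V$.
\end{lemma}

\begin{proof}
It is orthogonal to $V_F$, and $\langle u_{K_j},w\rangle=\langle u,w_{K_j}\rangle=0$ for $w\in W$. If it always vanishes, then $V_{K_j}=W_{K_j}\subset V$. Conversely, if $V_{K_j}\subset V$, then $u_{K_j}\in W\subset Y$, so it is zero.
\end{proof}

\subsection{Multivariate zeta functions}

We absorb the characteristic function of the domain into the weight and consider
\begin{equation}\label{zeta}
Z_\varphi(\bs)=\int_{\R^N}\varphi(x)\prod_{i=1}^d|L_i(x)|^{s_i}\,dx .
\end{equation}
Fix an integer $e$, which allows for polynomial growth of $\varphi$. For \eqref{KN} we take $e=0$. Define $\Phi$ on $V^\circ$ by $\Phi(y_0\ell(x))=|y_0|^e\varphi(x)$. Put $s_0=-n-e-s_1-\dots-s_d$ and $s(G)=\sum_{i\in G}s_i$. For proper $G$ let
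\[
\lambda_G=s(G)+r(G),\qquad H_{G,t}=\{\bs\in\C^d\mid\lambda_G+t=0\}.
\]
Two such hyperplanes are parallel exactly when their sets are equal or complementary.

Given an ordering $i_0,\dots,i_d$ of $E$, put $G_k=\{i_k,\dots,i_d\}$, and define $z(\rho)\in\R^E$ by $z_{i_0}=1$ and $z_{i_k}=\rho_1\cdots\rho_k$. Up to scaling, the \emph{sectors} $\{z(\rho)\mid\rho\in(0,1]^d\}$ cover $\R_{>0}^E$. We call $\varphi$ \emph{admissible} if $\Phi$ has an extension to $(\R^\times)^E$ such that, for every ordering, $\Phi(z(\rho)y)$ extends to a smooth function of $(\rho,y)\in[0,\infty)^d\times(\R^\times)^E$. All weights below are admissible.

An admissible $\Phi$ is bounded on $\{\max|y_i|=1\}$. Choose a smooth partition of unity $(\chi_i)_{i\in E}$ on $\PP(\R^E)$, with $\chi_i$ supported in $\{y_i\neq0\}$. Then $\chi_i\varphi$ is admissible, and $Z_{\chi_i\varphi}$ converges when $\operatorname{Re}s_j>0$ for all $j\in E\setminus\{i\}$. We define $Z_\varphi$ as the sum of the meromorphic continuations of these integrals. If \eqref{zeta} converges absolutely on a nonempty open set, this is its meromorphic continuation.

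We construct the continuation in a form adapted to residues. Let $\cD=C_c^\infty((\R^\times)^E)$, and let $\cD^+$ be the subspace of functions that are even in each variable. For $g\in\cD$ and $z\in\R_{>0}^E$ put
\[
h_g(z)=\int_V\Phi(y)g(y/z)\,dy,\qquad\text{where } dy=|y_0|^N\,dy_0\,dx .
\]
This function is homogeneous of degree $n+e$. Write $\vartheta_i=y_i\partial/\partial y_i$ and $\vartheta_G=\sum_{i\in G}\vartheta_i$. Then
\begin{equation}\label{euler}
h_{\vartheta_ig}=-z_i\,\partial h_g/\partial z_i .
\end{equation}
In particular, for a polynomial $b$ in $s_0,\dots,s_d$, the function $h_{b(\vartheta)g}$ depends only on the restriction of $b$ to the parameter space $s(E)=-n-e$.

\begin{lemma}\label{sector}
For every ordering, $h_g(z(\rho))=f(\rho)\prod_{k=1}^d\rho_k^{r(G_k)}$ with $f$ smooth on $[0,\infty)^d$.
\end{lemma}

\begin{proof}
Choose $B\subset E$ such that, for $0\le k\le d$, the forms $y_b|_V$ with $b\in B\cap G_k$ are a basis of the span of the $y_i|_V$ with $i\in G_k$. Substitute $y_b=z_bv_b$ for $b\in B$. The Jacobian is a constant times $\prod_k\rho_k^{r(G_k)}$. For $b\in B\cap G_k$ the ratio $z_b/z_{i_k}$ is a monomial in $\rho$. Hence $\eta=y/z(\rho)$ is a polynomial function of $(\rho,v)$, with $\eta_b=v_b$. The remaining integrand $\Phi(z(\rho)\eta)g(\eta)$ is smooth, and it is supported in a fixed compact set of values of $v$.
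\end{proof}

We use the Mellin transforms
\[
\hat g(\bs)=\int_{\R^E_{>0}}g(y)\,y^{-\bs}\,\frac{dy}{y},\qquad
\cM h_g(\bs)=\int_{\R^E_{>0}/\R_{>0}}h_g(z)\,z^{\bs}\,\frac{dz}{z}.
\]
Here $z^{\bs}=\prod_{i\in E}z_i^{s_i}$, and the second integral can be computed on any slice $z_i=1$. Let $b_m$ be a squarefree polynomial on $\C^d$ whose zero set is the union of the $H_{G,j}$ with $G$ proper and $0\le j<m$. Let $\Omega_m$ be the convex domain where $\operatorname{Re}\lambda_G>-m$ for all proper $G$.

\begin{proposition}\label{continuation}
The function $Z_\varphi$ is meromorphic on $\C^d$. For all large $m$ and all $g\in\cD^+$,
\begin{equation}\label{mellin}
2\,\hat g\,b_m\,Z_\varphi=\cM h_{b_m(\vartheta)g}\qquad\text{on }\Omega_m,
\end{equation}
where the right side converges absolutely. The poles of $Z_\varphi$ are simple, and its polar locus is a union of hyperplanes $H_{G,t}$ with $t\in\N$.
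\end{proposition}

\begin{proof}
Fix an ordering. The hyperplanes $H_{G_k,j}$ are distinct, so
\[
b_m=b'\prod_{k=1}^d\prod_{j=0}^{m-1}(\lambda_{G_k}+j)
\]
for a polynomial $b'$. Let $f$ be given by Lemma \ref{sector} for $b'(\vartheta)g$. By \eqref{euler} and Taylor's formula, on $(0,1]^d$ we have
\[
h_{b_m(\vartheta)g}(z(\rho))=\prod_k\rho_k^{r(G_k)}\cdot\prod_{k,j}(j-\rho_k\partial_{\rho_k})f=O\Big(\prod_k\rho_k^{r(G_k)+m}\Big).
\]
Since $z(\rho)^{\bs}=\prod_k\rho_k^{s(G_k)}$, the right side of \eqref{mellin} converges absolutely and is holomorphic on $\Omega_m$.

Suppose that \eqref{zeta} converges absolutely on a nonempty open set. There, Fubini's theorem on the slice $z_0=1$ and the substitution $v_i=|y_0L_i(x)|/z_i$ give $\cM h_g=2\hat gZ_\varphi$. The transform of $b_m(\vartheta)g$ is $b_m\hat g$, so \eqref{mellin} holds on that set. The domains $\Omega_m$ exhaust $\C^d$, and the entire functions $\hat g$ have no common zero. This proves all assertions in this case. The general case follows by summing over the weights $\chi_i\varphi$, and \eqref{mellin} shows that the sum does not depend on the partition of unity.
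\end{proof}

\subsection{Koba-Nielsen local zeta functions}\label{KNsetup}

Put $x_0=0$ and $x_{N+1}=1$. For \eqref{KN}, the set $E$ consists of the pairs $\{i,j\}\subset\{0,\dots,N+1\}$, and $L_{ij}=x_j-x_i$ for $i<j$. The pair $*=\{0,N+1\}$ plays the role of the index $0$. Thus
\[
V=\{(p_j-p_i)_{i<j}\mid p\in\R^{N+2}\}
\]
defines the braid arrangement, for which the following facts are standard. A flat consists of the pairs lying inside the parts of a partition of $\{0,\dots,N+1\}$. It is dense when exactly one part $S$ is not a singleton, and then $2\le|S|\le N+1$. The space $V$ and the spaces $W$ of all flats are indecomposable, because they come from complete graphs, possibly with multiple edges.

The dense flats correspond to the subspaces $X=X_S$ of \cite{VZ}. We write $\lambda_X$ and $H_{X,t}$ for $\lambda_F$ and $H_{F,t}$.
\begin{itemize}
\item If $*\not\subset S$, then $X$ is the closure of $\{x_i=x_j\text{ for }i,j\in S\}$, and
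\[
\lambda_X=\sum_{\{i,j\}\subset S}s_{ij}+|S|-1 .
\]
\item If $*\subset S$, let $J$ be the complement of $S$. Then $X=\{x_j=\infty\text{ for }j\in J\}$, and
\[
\lambda_X=-\sum_{\{i,j\}\cap J\ne\emptyset}s_{ij}-|J| .
\]
\end{itemize}

Call a point of $X$ \emph{general} if, among the hypersurfaces $x_i=x_j$ and $x_j=\infty$, it lies only on those containing $X$. Let $X^\circ$ be the set of general points. Near such a point we use coordinates $(\alpha,\beta)$ with $X=\{\beta=0\}$. In the first case they are affine coordinates with $\beta=(L_{ij})_{\{i,j\}\subset S}\in V_F$. In the second case $\alpha=(x_i)_{i\in S\setminus *}$ and $\beta=(1/x_j)_{j\in J}$.

Locally the signs of all $L_{ij}$ depend only on the direction of $\beta$. So $\bar D$ is locally the product of an open subset of $X$ with a union of full-dimensional closed cones. It follows that $X^\circ\cap\bar D$ is open in $X$, and that it is nonempty exactly when $\dim(X\cap\bar D)=\dim X$. We define
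\[
o_X(\varphi)=\inf\{\operatorname{ord}_p\varphi\mid p\in X^\circ\cap\bar D\}\in\N\cup\{\infty\},
\]
where $\operatorname{ord}_p\varphi$ is the least order of a derivative of $\varphi$ that is nonzero at $p$.

Finally, the weight $1_D\varphi$ is admissible. Indeed, define $\xi:(\R^\times)^E\to(\PP^1_\R)^N$ by $\xi_i=y_{0i}/y_*$. On each orthant, $\Phi$ can be extended by $0$ or by $\varphi\circ\xi$. The map $\xi(z(\rho)y)$ extends smoothly, because $z_{0i}/z_*$ or its inverse is a monomial in $\rho$.

\section{The main results}\label{results}

\begin{theorem}\label{main}
Let $D$ and $\varphi$ be as in \eqref{KN}. All poles of $Z^{(N)}_\varphi(D;\bs)$ are simple. Its polar locus consists exactly of the hyperplanes $H_{X,t}$ such that
\begin{enumerate}
\item[(i)] $t\ge o_X(\varphi)$, and
\item[(ii)] $t$ is even if $X$ meets the interior of $\bar D$ in $(\PP^1_\R)^N$.
\end{enumerate}
\end{theorem}

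Taking $t=0$ and letting $\varphi$ vary gives \cite[Theorem 3.2]{VZ}. We deduce Theorem \ref{main} from Propositions \ref{criterion} and \ref{negligible}, which hold for every arrangement and every admissible weight.

\begin{example}
Let $N=1$ and $D=[0,1]$, and let $\sum\varphi_kx^k$ be the Taylor series of $\varphi$ at $0$. The residue along $s_{01}=-1-t$ is
\[
\sum_{k=0}^t(-1)^{t-k}\binom{s_{12}}{t-k}\varphi_k .
\]
It can change sign, already for $\varphi\equiv1$ and $t=1$. But the binomial coefficients have different degrees, so it vanishes identically only if $\varphi_0=\dots=\varphi_t=0$. In the general proof, the transversal order of a distribution takes the place of the degree.
\end{example}

\begin{example}
Let $D=\{0\le x_1\le x_2\}\subset\R^2$ and $\varphi\equiv1$. The lines $x_1=0$, $x_1=x_2$, $x_2=\infty$ and the points $(0,0)$, $(1,1)$, $(\infty,\infty)$ give poles for all $t$. The lines $x_1=1$ and $x_2=1$ give poles exactly for even $t$. The lines $x_2=0$ and $x_1=\infty$ give none.
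\end{example}

Fix a proper subset $F\subset E$. For $\rho>0$ let $\rho^F$ be the vector with entries $\rho$ on $F$ and $1$ on $F^c$. By Lemma \ref{sector}, the function $\rho^{-r(F)}h_g(\rho^F)$ is smooth on $[0,\infty)$. Let $T_{F,t}(g)$ be its Taylor coefficient of order $t$ at $0$, and put $T_{F,t}=0$ for $t<0$.

Call an operator \emph{allowed} if it is a finite, possibly empty, product of factors $\vartheta_G+a$, where $a\in\mathbb Z$ and $G$ is proper and different from $F$ and $F^c$. Call a linear functional $R$ on $\cD$ \emph{negligible} if $R\circ Q$ vanishes on $\cD^+$ for some allowed $Q$. This notion is the same for $F$ and $F^c$. The negligible functionals form a vector space, since allowed operators commute and preserve $\cD^+$.

\begin{proposition}\label{criterion}
Let $t\in\N$ and $t'=n+e-r(F)-r(F^c)-t$, so that $H_{F,t}=H_{F^c,t'}$. This hyperplane belongs to the polar locus of $Z_\varphi$ if and only if $T_{F,t}-T_{F^c,t'}$ is not negligible.
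\end{proposition}

The proof is given in Subsection \ref{criterionproof}. We first compute $T_{F,t}$. Let $F$ be a flat. Since
\[
w+\rho u=\rho^F\cdot(u_F+w+\rho u_{F^c}),
\]
admissibility gives a Taylor expansion
\[
\Phi(w+\rho u)\sim\sum_{k\ge0}\Phi_k(u,w)\rho^k\qquad(\rho\to0^+),
\]
with $\Phi_k$ smooth on $Y^\circ$ and $\Phi_k(-u,-w)=\Phi_k(u,w)$. For $\tau\in\Theta_F$ put
\begin{equation}\label{sym}
\Phi_{k,\tau}(u,w)=\sum_{\epsilon\in\{\pm1\}^c}\epsilon_1^{\tau_1}\cdots\epsilon_c^{\tau_c}\,\Phi_k(u,\epsilon_1w_{K_1}+\dots+\epsilon_cw_{K_c}).
\end{equation}
For $f$ smooth on $Y^\circ$, define a functional on $\cD$ by
\[
[f]_\tau(g)=\frac1{\tau_1!\cdots\tau_c!}\int_{Y^\circ}f(u,w)\,\big(\partial_{u_{K_1}}^{\tau_1}\cdots\partial_{u_{K_c}}^{\tau_c}g\big)(u_F+w)\,du\,dw .
\]
Here $\partial_v$ is the derivative in the direction $v$, and $du\,dw$ is the measure $dy$ on $V=U\oplus W$. We write $|\tau|=\sum\tau_j$.

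\begin{lemma}\label{formula}
If $F$ is not a flat, then $T_{F,t}=0$. If $F$ is a flat, then
\[
T_{F,t}=\sum_{\tau\in\Theta_F,\ k+|\tau|=t}[\Phi_k]_\tau .
\]
\end{lemma}

\begin{proof}
The substitution $y=w+\rho u$ gives
\[
\rho^{-r(F)}h_g(\rho^F)=\int_{U\times W}\Phi(w+\rho u)\,g(u_F+w+\rho u_{F^c})\,du\,dw .
\]
As $u\mapsto u_F$ is injective, for $\rho\le1$ the integrand is supported in a fixed bounded set. For small $\rho$ it is therefore supported in a fixed compact subset of $Y^\circ$. If $F$ is not a flat, then $Y^\circ$ is empty. Otherwise we expand both factors in $\rho$, using $u_{F^c}=\sum_ju_{K_j}$ and Lemma \ref{normal}.
\end{proof}

For any $n$-dimensional subspace $Y\subset\R^E$ with $Y^\circ\ne\emptyset$, let $\cL(Y)$ be the space of functionals
\[
R(g)=\int_{Y^\circ}(P_yg)(y)\,dy .
\]
Here $P_y$ is a constant coefficient differential operator in the directions of $Y^\perp$, of bounded order, depending smoothly on $y\in Y^\circ$. The restriction of $R$ to a neighbourhood of $y$ determines $P_y$, because the normal derivatives of $g$ along $Y$ can be prescribed independently.

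For $\epsilon\in\{\pm1\}^E$ put $R^\epsilon(g)=R(g\circ\epsilon)$, so that $R^\epsilon\in\cL(\epsilon Y)$. Let $\bar R$ be the sum of the $R^\epsilon$ over all $\epsilon$ with $\epsilon Y=Y$.

\begin{lemma}\label{layers}
Let $R\in\cL(Y)$.
\begin{enumerate}
\item[(i)] $R$ is negligible if and only if $\bar R\circ Q=0$ for an allowed $Q$ in which every set $G$ is a separator of $Y$.
\item[(ii)] Let $R'\in\cL(Y')$, where $Y'\ne\epsilon Y$ for all $\epsilon$. If $R-R'$ is negligible, then so are $R$ and $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use coordinates $(y,\eta)\in Y\oplus Y^\perp$, and let $\nu(y)$ be the orthogonal projection of $y_G$ to $Y^\perp$. Then $\vartheta_G=\partial_{\nu(y)}+A$, where the vector field $A$ is a combination, with smooth coefficients, of derivatives along $Y$ and of fields $\eta_i\partial/\partial\eta_j$. By the Leibniz rule and integration by parts along $Y$, composition with $A+a$ preserves $\cL(Y)$ and does not raise the order of $P$. Composition with $\partial_{\nu(y)}$ multiplies $P_y$ by $\partial_{\nu(y)}$.

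Suppose that $G$ is not a separator of $Y$. Then $\nu$ is a nonzero linear map, so $\nu(y)\ne0$ on a dense open set. Constant coefficient operators form an integral domain. Hence composition with $\vartheta_G+a$ raises the order of every nonzero element of $\cL(Y)$ by exactly one. In particular it is injective.

Next, $R\circ Q$ vanishes on $\cD^+$ exactly when $\sum_{\epsilon\in\{\pm1\}^E}(R\circ Q)^\epsilon=0$. Sign changes commute with $Q$. So this sum consists of one term $(\bar R\circ Q)^\epsilon\in\cL(\epsilon Y)$ for each of the distinct subspaces $\epsilon Y$. Elements of the spaces $\cL$ of finitely many distinct $n$-dimensional subspaces cannot cancel, since a dense open part of each subspace avoids the others. Thus $R\circ Q$ vanishes on $\cD^+$ exactly when $\bar R\circ Q=0$. Removing the injective factors from $Q$ gives (i). The same absence of cancellation, applied to the subspaces $\epsilon Y$ and $\epsilon Y'$ together, gives (ii).
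\end{proof}

For $J\subset\{1,\dots,c\}$ let $\cE_J$ be the Euler vector field of the summand $\bigoplus_{j\in J}W_{K_j}$ of $W$.

\begin{proposition}\label{negligible}
Let $F$ be a flat and $t\in\N$.
\begin{enumerate}
\item[(i)] Let $G$ be a separator of $V_F$ with $\emptyset\ne G\subsetneq F$. Suppose that, on each chamber of $Y$, each $\Phi_k$ is a polynomial of degree at most $k$ in $u_G$, with coefficients depending on $(u_{F\setminus G},w)$. Then $T_{F,t}$ is negligible.
\item[(ii)] Let $F$ be dense. Then $T_{F,t}$ is negligible if and only if every $\Phi_{k,\tau}$ with $\tau\in\Theta_F$ and $k+|\tau|=t$ is annihilated by some product of operators $\cE_J-a$, where $a\in\mathbb Z$ and $\emptyset\ne J\subsetneq\{1,\dots,c\}$. For $c=1$ this means that all these functions vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{formula}, $T_{F,t}(g)$ is a sum of integrals $\int_{Y^\circ}f\,\partial^\mu g$. Here $\partial^\mu$ involves only coordinates outside $F$, and on each chamber $f$ is a polynomial of degree at most $t$ in $u_G$. The field $\vartheta_G$ commutes with $\partial^\mu$ and restricts to the Euler field of the summand $V_G$ of $Y$. Integration by parts gives
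\[
T_{F,t}\circ\prod_{j=0}^t(\vartheta_G+r(G)+j)=0 .
\]

(ii) Put $T=T_{F,t}$. By Lemmas \ref{normal} and \ref{formula}, $T\in\cL(Y)$. The blocks of $Y$ are $F,K_1,\dots,K_c$. If $\epsilon$ equals $1$ on $F$ and $\epsilon_j$ on $K_j$, then
\[
[f]_\tau^\epsilon=\epsilon_1^{\tau_1}\cdots\epsilon_c^{\tau_c}\,[f(u,\epsilon w)]_\tau .
\]
The global sign change fixes $T$, since $\Phi$ is even. Therefore
\begin{equation}\label{Tbar}
\bar T=2\sum_{\tau\in\Theta_F,\ k+|\tau|=t}[\Phi_{k,\tau}]_\tau .
\end{equation}

We apply Lemma \ref{layers}(i). The separators of $Y$ that may occur in an allowed operator are $K_J=\bigcup_{j\in J}K_j$ and $F\cup K_J$, with $J$ as in the statement. By \eqref{euler}, $\bar T\circ\vartheta_F=-(r(F)+t)\bar T$, so only the sets $K_J$ are needed. Commuting $\vartheta_{K_J}$ past the derivatives and integrating by parts, we find
\[
[f]_\tau\circ\vartheta_{K_J}=\Big[\Big(\sum_{j\in J}(\tau_j-\dim W_{K_j})-\cE_J\Big)f\Big]_\tau .
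\]
Finally, a finite sum $\sum_{\tau\in\Theta_F}[f_\tau]_\tau$ vanishes only if all $f_\tau$ vanish. Indeed, for $u$ in a dense open set, the vectors $u_{K_j}\in Y^\perp$ that occur are nonzero and have disjoint supports. So the monomials in the corresponding derivatives are linearly independent.

Thus a product of operators $\vartheta_{K_J}+a$ annihilates \eqref{Tbar} exactly when it annihilates each term, and this proves necessity. For sufficiency, choose such a product for each term and multiply them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $e=0$ and $V$ is indecomposable, so $t'<0$ by \eqref{rank}. Hence the hyperplanes $H_{F,t}$ with $t\in\N$ are distinct, and $H_{F,t}$ is polar exactly when $T_{F,t}$ is not negligible. We may assume that $F$ is a flat.

For $(u,w)\in Y^\circ$ consider the curve $\gamma(\rho)=\xi(w+\rho u)$ in $(\PP^1_\R)^N$. If $*\notin F$, then $\gamma_i=(w_{0i}+\rho u_{0i})/(w_*+\rho u_*)$. If $*\in F$, then
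\begin{equation}\label{curve}
\gamma_i=\frac{u_{0i}}{u_*}\ \text{ for }\{0,i\}\in F,\qquad
\frac1{\gamma_i}=\frac{\rho u_*}{w_{0i}+\rho u_{0i}}\ \text{ for }\{0,i\}\notin F .
\end{equation}
So $\gamma$ is smooth on a two-sided neighbourhood of $\rho=0$, and replacing $u$ by $-u$ replaces $\rho$ by $-\rho$. Let $\varphi_k(u,w)$ be the Taylor coefficients of $\varphi\circ\gamma$. Let $\chi(u,w)$ be $1$ if $\gamma(\rho)\in D$ for small $\rho>0$, and $0$ otherwise. Then $\chi$ is constant on the chambers of $Y$, and $\Phi_k=\chi\varphi_k$.

\smallskip\noindent
{\sc Case 1:} $F$ is not dense. Its partition has at least two parts that are not singletons. Choose one that does not contain both $0$ and $N+1$, and let $G$ be the set of pairs in it. This is a separator of $V_F$. If $*\in F$, then no pair $\{0,i\}$ lies in $G$. The formulas for $\gamma$ therefore show in all cases that $\varphi\circ\gamma$ is a smooth function of $(w,u_{F\setminus G},\rho,\rho u_G)$. By Proposition \ref{negligible}(i), there is no pole.

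\smallskip\noindent
{\sc Case 2:} $F$ is dense, with subspace $X$. Now $c=1$ and $\Theta_F=\N$. From $\Phi_k(u,-w)=\Phi_k(-u,w)$ and $\varphi_k(-u,w)=(-1)^k\varphi_k(u,w)$ we get
\begin{equation}\label{parity}
\Phi_{k,t-k}(u,w)=\big(\chi(u,w)+(-1)^t\chi(-u,w)\big)\varphi_k(u,w).
\end{equation}
By Proposition \ref{negligible}(ii), $H_{X,t}$ is polar exactly when \eqref{parity} is not identically zero for some $k\le t$.

We claim that $o=o_X(\varphi)$ is the least $k$ with $\chi\varphi_k\not\equiv0$, and that there is no such $k$ if $o=\infty$. We have $\gamma(0)\in X^\circ$. The $\beta$-component of $\gamma'(0)$ is $u_F/w_*$ in the affine case, and $(u_*/w_{0j})_{j\in J}$ at infinity. Every point of $X^\circ$ arises, together with a dense set of values of this component. If $\chi=1$, then $\gamma(0)\in X^\circ\cap\bar D$, so $\chi\varphi_k=0$ for $k<o$.

Let $o<\infty$, and take $p\in X^\circ\cap\bar D$ with $\operatorname{ord}_p\varphi=o$. All derivatives of $\varphi$ of lower order vanish on a neighbourhood of $p$ in $X$. Hence the leading form of $\varphi$ at $p$ is a nonzero polynomial in $\beta$ alone. It does not vanish identically on the full-dimensional cone of directions pointing into $D$. This proves the claim.

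The sign of $L_{ij}=y_{ij}/y_*$ along $\gamma$ changes at $\rho=0$ exactly when one of $\{i,j\}$ and $*$ lies in $F$ and the other does not. Suppose that this happens for one of the inequalities defining $D$. Then $\chi(u,w)\chi(-u,w)=0$ everywhere. So $X^\circ$, and hence $X$, misses the interior of $\bar D$. By \eqref{parity} and the claim, we get a pole exactly for $t\ge o$.

Otherwise the functions $L_{ij}$ defining $D$ are finite, continuous and nonzero at the points of $X^\circ$. Then $X^\circ\cap\bar D$ lies in the interior of $\bar D$, and $\chi(u,w)=\chi(-u,w)$. We get a pole exactly for even $t\ge o$.
\end{proof}

\subsection{Proof of Proposition \ref{criterion}}\label{criterionproof}

Put $a=r(F)+t$, $H=H_{F,t}=\{s(F)=-a\}$ and $\Lambda=T_{F,t}-T_{F^c,t'}$. Take $m>\max(t,t')$ so large that \eqref{mellin} holds and $H$ meets $\Omega_m$. On the parameter space we can write
\[
b_m=(s(F)+a)\,p(s(F))\,q(\bs).
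\]
Here the polynomial $p$ collects the other factors coming from $F$ and $F^c$, and $Q=q(\vartheta)$ is allowed. Since $b_m$ is squarefree, $p(-a)\ne0$. Moreover, $H$ is not polar exactly when the holomorphic function $b_mZ_\varphi$ vanishes on $H\cap\Omega_m$.

By homogeneity, $h_g(\rho^F)=\rho^{n+e}h_g((1/\rho)^{F^c})$. So we have the expansions
\begin{align*}
h_g(\rho^F)&\sim\sum_{j\ge0}T_{F,j}(g)\,\rho^{a+j-t}&&(\rho\to0),\\
h_g(\rho^F)&\sim\sum_{j\ge0}T_{F^c,j}(g)\,\rho^{a+t'-j}&&(\rho\to\infty).
\end{align*}
They come from Taylor series, and may be differentiated term by term. The operator $p(-\rho\partial_\rho)$ annihilates the terms with $j<t$ in the first and those with $j<t'$ in the second. Hence the function
\[
\kappa(\rho)=\rho^{-a}\,p(-\rho\partial_\rho)h_g(\rho^F)
\]
tends to $p(-a)T_{F,t}(g)$ at $0$ and to $p(-a)T_{F^c,t'}(g)$ at $\infty$. By \eqref{euler},
\begin{equation}\label{jump}
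\int_0^\infty h_{(\vartheta_F+a)p(\vartheta_F)g}(\rho^F)\,\rho^{-a}\,\frac{d\rho}\rho=-\int_0^\infty\kappa'(\rho)\,d\rho=p(-a)\Lambda(g).
\end{equation}

Choose $i\in F$ and $j\in F^c$. Every point of $\R_{>0}^E/\R_{>0}$ is uniquely represented as $\rho^Fz$ with $z_i=z_j=1$. Put $g_z(y)=g(y/z)$, so that $h_g(\rho^Fz)=h_{g_z}(\rho^F)$. The map $g\mapsto g_z$ commutes with all $\vartheta_G$. In \eqref{mellin} we integrate first over $\rho$, using \eqref{jump} for $Qg_z$. For $g\in\cD^+$ and $\bs\in H\cap\Omega_m$ this gives
\begin{equation}\label{residue}
2\hat g(\bs)\,(b_mZ_\varphi)(\bs)=p(-a)\int_{z_i=z_j=1}\Lambda(Qg_z)\,z^{\bs}\,\frac{dz}z .
\end{equation}
The integral converges absolutely by Fubini's theorem, and its integrand is continuous by Lemma \ref{formula}.

Suppose that $H$ is not polar. Fix the real part of a point of $H\cap\Omega_m$. The numbers $\operatorname{Im}s_l$ with $l\ne i,j$ can then be chosen freely. By \eqref{residue}, a continuous integrable function of the variables $\log z_l$ has Fourier transform zero, and so it vanishes. Taking $z=(1,\dots,1)$ gives $\Lambda(Qg)=0$ for all $g\in\cD^+$. Thus $\Lambda$ is negligible.

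Conversely, suppose that $\Lambda\circ q_1(\vartheta)$ vanishes on $\cD^+$, with $q_1(\vartheta)$ allowed. Replacing $g$ by $q_1(\vartheta)g$ in \eqref{residue} gives $q_1\hat g\,b_mZ_\varphi=0$ on $H\cap\Omega_m$. No factor of $q_1$ is constant on $H$, and the functions $\hat g$ have no common zero. So $b_mZ_\varphi$ vanishes on $H\cap\Omega_m$, and $H$ is not polar. \qed

\section{Applications}\label{applications}

\subsection{Gamma factors and residues}

Theorem \ref{main} gives the optimal form of the factorization into Gamma functions described in \cite{VZ}.

\begin{corollary}
There is an entire function $\Xi$ such that
\[
Z^{(N)}_\varphi(D;\bs)=\Xi(\bs)\,{\prod_X}'\,\Gamma\big(\lambda_X+o_X(\varphi)\big)\,{\prod_X}''\,\Gamma\Big(\frac{\lambda_X}2+\Big\lceil\frac{o_X(\varphi)}2\Big\rceil\Big).
\]
The products run over the $X$ with $o_X(\varphi)<\infty$ that, respectively, miss and meet the interior of $\bar D$. The function $\Xi$ does not vanish identically on any polar hyperplane of a Gamma factor.
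\end{corollary}

\begin{proof}
The product of Gamma functions has no zeros, and it has the same polar divisor as the zeta function.
\end{proof}

Applying the theorem to a difference of two weights shows that a single residue determines a whole jet.

\begin{corollary}
Let $(X,t)$ satisfy condition (ii) of Theorem \ref{main}. Two weights give the same residue along $H_{X,t}$ if and only if their derivatives of order at most $t$ agree on $X^\circ\cap\bar D$.
\end{corollary}

\subsection{Selberg-like integrals}

Let $\Delta_N=\{0\le x_1\le\dots\le x_N\le1\}$. The subspaces that satisfy the dimension condition are $x_j=x_{j+1}=\dots=x_k$, with $0\le j<k\le N+1$ and $(j,k)\ne(0,N+1)$. None of them meets the interior. Let $o_{jk}$ be the order of vanishing of $\varphi$ along the corresponding face. Then the polar locus of $Z_\varphi^{(N)}(\Delta_N;\bs)$ consists exactly of the hyperplanes
\begin{equation}\label{simplex}
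\sum_{j\le a<b\le k}s_{ab}+k-j+t=0,\qquad t\in\N,\quad t\ge o_{jk}.
\end{equation}
That there are no other poles is \cite[Corollary 1.1.1]{Sus}. Theorem \ref{main} shows that Sussman's domain of holomorphy is maximal for every smooth weight.

For the cube $[0,1]^N$, a subspace on which some coordinates equal $0$, or some equal $1$, gives poles for all $t\ge o_X(\varphi)$. A diagonal gives poles exactly for the even $t\ge o_X(\varphi)$.

\subsection{Genus zero open string amplitudes}

The ordered open string integrals of \cite{BD} are, up to sign and an integer translation of the variables, equal to $Z^{(N)}_1(\Delta_N;\bs)$. So their poles are the translates of all hyperplanes \eqref{simplex} with $t\ge0$. This is the familiar spectrum of the open string, and formulas for the residues are given in \cite{AFR}. The Koba-Nielsen zeta function of \cite{BVZ} is $Z_1^{(N)}(\R^N;\bs)$, the sum over all orderings. Its polar locus consists exactly of the $2^{N+2}-N-4$ series $\lambda_X\in-2\N$.

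\section{The polar locus for general hyperplane arrangements}\label{arrangements}

We return to \eqref{zeta}. Call $\varphi$ \emph{piecewise smooth of degree $e$} if, on each chamber $C$ of $V$, the function $\Phi$ agrees with a smooth function $\Phi_C$ on $V\setminus\{0\}$. We may take $\Phi_C$ positively homogeneous of degree $e$. Such a weight is admissible, because $\Phi_C$ extends smoothly to $\R^E\setminus\{0\}$ and $z(\rho)y$ never vanishes. Examples are the weights $1_D\psi$, where $D$ is any union of chambers and $\psi$ is smooth on $\PP^N_\R$ (for instance a Schwartz function) or is a polynomial.

For such a weight the coefficients in \eqref{sym} are ordinary derivatives:
\begin{equation}\label{taylor}
\Phi_k(u,w)=\frac1{k!}\,\partial_u^k\Phi_C(w),
\end{equation}
where $C$ is the chamber containing $w+\rho u$ for small $\rho>0$. We write $\Phi^F_{k,\tau}$ when the flat has to be specified.

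Let $F$ be a dense flat and $t\in\N$. Call the pair $(F,t)$ \emph{effective} if there are $k\in\N$ and $\tau\in\Theta_F$ with $k+|\tau|=t$ such that
\begin{itemize}
\item $\Phi_{k,\tau}$ is not identically zero, in case $W$ is indecomposable;
\item $\Phi_{k,\tau}$ fails to be a polynomial on some chamber of $Y$, in case $W$ is decomposable.
\end{itemize}
This condition involves only finitely many derivatives of the weight along the edge, and no integration.

\begin{theorem}\label{general}
Let $\varphi$ be piecewise smooth of degree $e$. All poles of $Z_\varphi$ are simple. Its polar locus is the union of the hyperplanes $H_{F,t}$ over the effective pairs $(F,t)$, with one modification. If $V$ has exactly two blocks $F$ and $F^c$, and $0\le t\le e$, then $H_{F,t}=H_{F^c,e-t}$ is polar if and only if $\Phi^F_{t,0}$ and $\Phi^{F^c}_{e-t,0}$ are different functions on $V^\circ$.
\end{theorem}

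The modification is already visible for $\int_\R\varphi(x)|x|^s\,dx$ with $\varphi$ smooth on $\PP^1_\R$. Its residue at $s=-1$ is $2(\varphi(0)-\varphi(\infty))$. For the proof we must identify the functions annihilated by the operators of Proposition \ref{negligible}(ii).

\begin{lemma}\label{polynomial}
Let $c\ge2$, let $f$ be smooth and positively homogeneous of integer degree on $W\setminus\{0\}$, and let $C$ be a chamber of $W$. Then $f|_C$ is annihilated by a product of operators $\cE_J-a$, with $a\in\mathbb Z$ and $\emptyset\ne J\subsetneq\{1,\dots,c\}$, if and only if $f|_C$ is a polynomial.
\end{lemma}

\begin{proof}
A polynomial of degree at most $m$ is annihilated by $\prod_{a=0}^m(\cE_J-a)$, for any $J$. For the converse, by induction on the number of factors, it suffices to show that $f|_C$ is a polynomial when $(\cE_J-a)f|_C$ is one. In that case $p(\cE_J)f=0$ on $C$, for a nonzero polynomial $p$ with integer roots.

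Write $w=(w',w'')$ according to $J$ and its complement. For $w\in C$ and $\rho>0$ we have $(\rho w',w'')\in C$. So $f(\rho w',w'')$ is a linear combination of functions $\rho^b(\log\rho)^j$ with $p(b)=0$. It is smooth at $\rho=0$, because $w''\ne0$. It is therefore a polynomial in $\rho$, of degree at most some $m$ depending only on $p$. Equating it with its Taylor polynomial and putting $\rho=1$, we get
\[
f(w',w'')=\sum_{|\mu|\le m}\frac{(w')^\mu}{\mu!}\,\partial_{w'}^\mu f(0,w'')\qquad\text{on }C .
\]
By homogeneity, $p(\deg f-\cE_{J^c})f=0$ on $C$. So the same argument applies with $w'$ and $w''$ interchanged. All derivatives of $f$ of sufficiently high order thus vanish on the connected open set $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{taylor}, on each chamber $\Phi_k$ is a form of degree $k$ in $u$, with coefficients that are smooth and positively homogeneous on $W\setminus\{0\}$. The same holds for $\Phi_{k,\tau}$. By Lemma \ref{formula} and Proposition \ref{negligible}(i), $T_{F,t}$ is negligible unless $F$ is a dense flat. For a dense flat we use Proposition \ref{negligible}(ii), applying Lemma \ref{polynomial} to the coefficients when $c\ge2$. It follows that $T_{F,t}$ is not negligible exactly when $(F,t)$ is effective.

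Consider a candidate hyperplane $H=H_{F,t}$. Its only other description of this form is $H_{F^c,t'}$. If one of $T_{F,t}$ and $T_{F^c,t'}$ is negligible, Proposition \ref{criterion} shows that $H$ is polar exactly when the other is not.

Suppose that neither is negligible, and let $Y$ and $Y'$ be the subspaces attached to the dense flats $F$ and $F^c$. Their projections to $\R^F$ have dimensions $r(F)$ and $n-r(F^c)$. If these differ, then $H$ is polar by Lemma \ref{layers}(ii). If they agree, then $F$ and $F^c$ are the two blocks of $V$, by \eqref{rank}.

Whenever $F$ and $F^c$ are the two blocks of $V$, we have $Y=Y'=V$, $t'=e-t$ and $\Theta_F=\Theta_{F^c}=\{0\}$. No separator of $V$ can occur in an allowed operator. For $0\le t\le e$, Lemma \ref{layers}(i) and \eqref{Tbar} now show that $T_{F,t}-T_{F^c,t'}$ is negligible exactly when $\Phi^F_{t,0}=\Phi^{F^c}_{e-t,0}$.
\end{proof}

For polyhedra the criterion becomes geometric. Let $D=\{L_i\ge0\text{ for }i\in I\}$ have dimension $N$, and let $\bar D$ now be its closure in $\PP(V)$. Let $\varphi=1_D\psi$. Assume that $\psi$ is smooth on $\PP(V)$ and $e=0$, or that $\psi$ is a polynomial and $e\ge\deg\psi$ is even. In both cases $|y_0|^e\psi$ extends to a smooth even function $\Psi$ on $V\setminus\{0\}$. Call a point of $\PP(W)$ general if $w_i\ne0$ for all $i\notin F$. Let $o_F$ be the infimum of the orders of $\Psi$ at the general points of $\PP(W)$ lying in $\bar D$.

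\begin{corollary}\label{polyhedra}
Suppose that $D$ is bounded, or that $V$ is indecomposable and $\psi$ is a polynomial. Then the polar locus of $Z_\varphi$ is the union of the $H_{F,t}$ such that
\begin{enumerate}
\item[(i)] $F$ is a dense flat and $W$ is indecomposable,
\item[(ii)] $t\ge o_F$, and
\item[(iii)] $t$ is even if $I\cup\{0\}$ is contained in $F$ or in $F^c$.
\end{enumerate}
If $D$ is bounded and $o_F<\infty$, then $W$ is automatically indecomposable, and (iii) says that $t$ is even if the edge meets the interior of $D$.
\end{corollary}

\begin{proof}
Let $D$ be bounded, and let $w\in\ell(D)$ be a general point of an edge. If $W$ had a block $K$ not containing $0$, then the ray $w+\rho w_K$, $\rho\ge0$, would lie in $\ell(D)$. So $W$ is indecomposable, and by the same argument so is $V$. Hence all $\Phi_k$ vanish when $W$ is decomposable. If instead $\psi$ is a polynomial, then all $\Phi_{k,\tau}$ are polynomials on each chamber. In both cases only flats satisfying (i) can be effective, and for these $\Theta_F=\N$.

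Let $\chi(u,w)$ be $1$ if $w+\rho u$ represents a point of $D$ for small $\rho>0$, and $0$ otherwise. Then \eqref{parity} holds with $\varphi_k=\partial_u^k\Psi(w)/k!$. The general points of $\PP(W)$ in $\bar D$ form an open subset of $\PP(W)$. So, as in the proof of Theorem \ref{main}, $o_F$ is the infimum of the $k$ with $\chi\varphi_k\not\equiv0$. If $I\cup\{0\}$ lies in $F$ or in $F^c$, then $\chi(u,w)=\chi(-u,w)$. Otherwise some $y_i/y_0$ with $i\in I$ changes sign at $\rho=0$, so $\chi(u,w)\chi(-u,w)=0$. This gives (ii) and (iii).

Finally, if $D$ is bounded and $o_F<\infty$, then $0\notin F$, and the edge meets the interior of $D$ exactly when $I\cap F=\emptyset$.
\end{proof}

Thus the rule of Theorem \ref{main} holds unchanged for every arrangement when $D$ is bounded.

\begin{remark}\label{distribution}
Let $V$ and $D$ be arbitrary. Let $F$ be a dense flat whose edge has a general point $p$ in $D$, and let $t$ satisfy (iii). Choose $\psi$ supported in a small neighbourhood of $p$, with $\partial_u^t\Psi(\ell(p))$ not identically zero in $u$. Near $w=\ell(p)$ only $\epsilon=\pm(1,\dots,1)$ contribute to $\Phi_{t,0}$, so this function is nonzero. If $c\ge2$, it also vanishes on an open subset of each chamber. So $(F,t)$ is effective. The coefficients at infinity vanish, and hence $H_{F,t}$ is polar. For affine edges, the case $t=0$ is the converse of \cite[Proposition 5.3]{VZ} in the sense of distributions.
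\end{remark}

\begin{remark}\label{nonessential}
Suppose that the linear parts of the $L_i$ do not span the dual space. Write $x=(x',x'')$ with $x''\in\R^q$, so that the $L_i$ depend only on $x'$ and their linear parts span the linear forms in $x'$. Let $\varphi$ be piecewise smooth of degree $e$ in the homogeneous coordinates $(x_0,x',x'')$, and suppose that \eqref{zeta} converges absolutely for some $\bs$.

If $\Phi_C$ vanishes to order at least $m$ along $x_0=x'=0$, then all its derivatives in $(x_0,x')$ are $O(|x''|^{e-m})$ as $x''\to\infty$, locally uniformly in $(x_0,x')$. If $m$ is the exact order, convergence forces $e-m<-q$. So we may differentiate $\int\Phi_C\,dx''$ under the integral sign. Hence $\int\varphi\,dx''$ is piecewise smooth of degree $e+q$. It has the same zeta function as $\varphi$, and Theorem \ref{general} applies to it.
\end{remark}

\section{Specific integrals}\label{specific}

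\subsection{A facet without poles}

Let $D=\{0\le x_1\le1,\ x_2\ge x_1\}$, and consider
\[
Z(\bs)=\int_Dx_1^{s_1}(1-x_1)^{s_2}x_2^{s_3}(x_2-x_1)^{s_4}\,dx .
\]
The line $x_1=0$ supports a facet of $D$, so by Remark \ref{distribution} it gives poles for suitable weights. But the other lines, including the line at infinity, meet it in only two points. Its space $W$ is therefore decomposable, and by Corollary \ref{polyhedra} it gives no pole of $Z$. Integrating first over $x_2$ confirms this:
\[
Z(\bs)=\frac{\Gamma(s_2+1)\,\Gamma(s_4+1)\,\Gamma(s_1+s_3+s_4+2)\,\Gamma(-s_3-s_4-1)}{\Gamma(s_1+s_2+s_3+s_4+3)\,\Gamma(-s_3)} .
\]
The four series of poles come from the other two facets, the origin, and the point of $\bar D$ at infinity. So for a general arrangement and a fixed weight, the dimension condition of \cite{VZ} is not sufficient, even for $\psi\equiv1$ and $t=0$.

\subsection{Mehta-Macdonald integrals}

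Let $L_1,\dots,L_d$ be linear forms defining an indecomposable central arrangement whose hyperplanes meet only in the origin. An example is the arrangement of an irreducible finite reflection group. We claim that the polar locus of
\[
\int_{\R^N}e^{-|x|^2/2}\prod_{i=1}^d|L_i(x)|^{s_i}\,dx
\]
consists exactly of the series $\lambda_F\in-2\N$, where $F$ runs through the dense flats not containing $0$.

The blocks of $V$ are $\{0\}$ and $\{1,\dots,d\}$. With $e=0$, the function $\Phi$ is smooth on $V\setminus\{0\}$ and vanishes to infinite order along $y_0=0$. So all $\Phi_k$ vanish when $0\in F$. When $0\notin F$, we have $\Phi_k(u,-w)=(-1)^k\Phi_k(u,w)$, and so $\Phi_{k,\tau}=0$ whenever $k+|\tau|$ is odd.

Let $t$ be even. For $F=\{1,\dots,d\}$, the function $\Phi_{t,0}$ is nonzero, because the Gaussian has a nonzero Taylor term of degree $t$. For any smaller dense flat, $W$ has the block $\{0\}$ and another block $K_j$, which is not a separator of $V$. Take $k=0$, $\tau_j=t$, and the other entries of $\tau$ zero. Then $\Phi_{0,\tau}$ is positive, is homogeneous of degree zero, and tends to zero as $w_0\to0$. It is not a polynomial, and the claim follows from Theorem \ref{general}.

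\subsection{Local zeta functions for graphs}

Consider a $2$-connected simple graph on $\{1,\dots,N\}$, and the integral of $\prod_{i\sim j}|x_i-x_j|^{s_{ij}}$ against $e^{-|x|^2/2}$ over $\R^N$. Integrating out the centre of mass reduces this to the previous subsection. The dense flats correspond to the vertex sets $S$ that induce a single edge or a $2$-connected subgraph. The poles are therefore exactly the hyperplanes
\[
\sum_{\{i,j\}\subset S,\ i\sim j}s_{ij}+|S|-1+2m=0,\qquad m\in\N,
\]
for these sets $S$. The complete graph gives the multivariate Mehta integral.

\end{document}
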